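\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Question}{Question}
\newtheorem{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title[Triple cup-products and $2$-class field towers]{Triple cup-products and
infinite $2$-class field towers of totally imaginary number fields}
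\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a totally imaginary number field of degree $2n$, and let $d$ be the
$2$-rank of its class group. The theorem of Golod and Shafarevich shows that the
$2$-class field tower of $L$ is infinite when $d\geq 2+2\sqrt{n+1}$. Using the
trace map on the third \'etale cohomology group of $\mathrm{Spec}\,\OO_L$, we
lower this bound to $2+2\sqrt n$ when the form $x\cup x\cup y$ is symmetric and
$L(\sqrt{-1})/L$ is ramified. This answers Martinet's question for six R\'edei
matrices that escape the usual criteria. In particular, at least $93.26\%$ of the
imaginary quadratic fields of $2$-rank $4$ have an infinite $2$-tower.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $L$ be a totally imaginary number field of degree $2n$, let $G_L$ be the
Galois group of its maximal unramified pro-$2$ extension (its $2$-tower), and put
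$d=d_2\Cl_L$. By the theorem of Golod and Shafarevich, in the form due to
Gasch\"utz and Vinberg (see \cite{Roquette}), $G_L$ is infinite as soon as
\begin{equation}\label{GS}
d\geq 2+2\sqrt{n+1}.
\end{equation}
For an imaginary quadratic field this means $d\geq5$. In 1978 Martinet
\cite{Martinet} asked about the next case.

\begin{Question}
Let $K$ be an imaginary quadratic field with $d_2\Cl_K=4$. Is $G_K$ infinite?
\end{Question}

Positive answers have been obtained in two ways.

$-$ One can show that the relations of $G_K$ lie deep in the Zassenhaus
filtration. This idea goes back to Koch; by the work of Koch and Hajir, $G_K$ is
infinite when the $4$-rank of $\Cl_K$ is at least $3$ (see \cite{Hajir}).

$-$ One can apply \eqref{GS} to an unramified extension $L/K$ whose class group
is large by genus theory. Following Martinet, this was done by Benjamin
\cite{Benjamin1,Benjamin2}, by Sueyoshi \cite{Sueyoshi}, and by Mouhib
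\cite{Mouhib}, who treated the discriminants with only one negative prime
discriminant factor. These works proceed according to the R\'edei matrix of $K$.
Wang \cite{Wang} handled parts of several remaining cases, under additional
conditions. He also pointed out that the method often fails very narrowly, and
suggested looking for a refinement of \eqref{GS}.

\medskip

We prove such a refinement. For $x,y\in H^1(G_L,\fq_2)$, put
$$\B_L(x,y)=x\cup x\cup y\ \in H^3_{et}(\mathrm{Spec}\,\OO_L,\fq_2)\simeq\fq_2 .$$
This product was computed by Carlson and Schlank \cite{CS}, and was studied as a
bilinear form by Maire \cite{Maire}.

\begin{TheoremA}
Let $L$ be a totally imaginary number field of degree $2n$ such that
$L(\sqrt{-1})/L$ is ramified and $\B_L$ is symmetric. If
$$d_2\Cl_L\geq 2+2\sqrt n,$$
then $G_L$ is infinite.
\end{TheoremA}

In degrees $2$, $4$ and $8$, the required rank drops from $5,6,7$ to $4,5,6$.
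Theorem \ref{main} gives a version for every prime $p$.

Now let $K$ be imaginary quadratic. Write its discriminant as a product
$D=D_1\cdots D_s$ of prime discriminants, and let $p_i$ be the prime dividing
$D_i$. Thus $d_2\Cl_K=s-1$.

\begin{TheoremB}
The group $G_K$ is infinite in each of the following situations:
\begin{enumerate}
\item[$(i)$] $s=5$, $D\not\equiv4\pmod 8$, and some $p_i$ with $D_i>0$ splits in
$\Q(\sqrt{D_j})$ for two different indices $j$;
\item[$(ii)$] $s=5$, $D\equiv4\pmod 8$, and some $p_i\equiv1\pmod 8$ splits in
$\Q(\sqrt{D_j})$ for some odd $D_j$;
\item[$(iii)$] $s=4$, $D\not\equiv4\pmod 8$, the factors $D_1,D_2,D_3$ are
positive, and $p_1,p_2,p_3$ split in $\Q(\sqrt{D_4})$.
\end{enumerate}
\end{TheoremB}

For instance, $\Q(\sqrt{-4830})$ and $\Q(\sqrt{-10270})$ have infinite
$2$-towers. Combining $(i)$ with the usual criteria and with the equidistribution
of R\'edei matrices, we obtain:

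\begin{Corollary}\label{cor1}
Let $K$ run through the imaginary quadratic fields with $d_2\Cl_K=4$.
\begin{enumerate}
\item[$(i)$] If $D\not\equiv4\pmod 8$, then $G_K$ is infinite, except possibly
for ten R\'edei matrices (up to the numbering of the primes).
\item[$(ii)$] When the fields are ordered by $|D|$, those for which $G_K$ is
infinite have lower density at least $955/1024>0.9326$.
\end{enumerate}
\end{Corollary}

The usual criteria, recalled in Lemma \ref{classical}, together with Mouhib's
theorem, leave sixteen matrices and give the density $455/512=0.8886\ldots$

\begin{Remark}
These results fall short of a complete answer to Martinet's question. We prove
nothing about the ten remaining matrices, and for $D\equiv4\pmod8$ we only have
Theorem B$(ii)$. A positive answer in all cases should not be expected: Boston and
J.~Wang \cite{BW} give evidence that $\Q(\sqrt{-5460})$ has a finite $2$-tower.
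\end{Remark}

Section 1 collects the facts on duality and cup-products. In Section 2 we prove a
Golod--Shafarevich inequality that takes a class of degree $3$ into account. The
theorems and the corollary are proved in Section 3.

\medskip

\noindent{\bf Notations.} Let $p$ be a prime number. Outside Sections 1.1, 2 and
3.1, $p=2$.
\begin{enumerate}
\item[$-$] $G_L$ is the Galois group of the maximal unramified pro-$p$ extension
of $L$, and $d_p\Cl_L$ is the $p$-rank of the class group of $L$.
\item[$-$] $H^i(G)=H^i(G,\fq_p)$, $X_L=\mathrm{Spec}\,\OO_L$, and
$H^i(X_L)=H^i_{et}(X_L,\Z/p)$.
\item[$-$] $V_L$ is the group of $a\in L^\times/L^{\times p}$ whose valuations
are all divisible by $p$.
\item[$-$] $(a,b)_v\in\fq_2$ is the quadratic Hilbert symbol, written additively.
\end{enumerate}

\section{Duality and cup-products: the tools}

\subsection{}
Let $L$ be totally imaginary of degree $2n$, containing a primitive $p$th root of
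unity $\zeta_p$. Put $d=d_p\Cl_L$. The natural maps $H^i(G_L)\to H^i(X_L)$ respect
cup-products. They are bijective for $i=1$ and injective for $i=2$.

The duality theorem of Artin, Mazur and Verdier
\cite[Chapter III, \S3]{Milne} says that the cup-product gives perfect pairings
$$\langle\ ,\ \rangle:\ H^i(X_L)\times H^{3-i}_{fl}(X_L,\mu_p)\longrightarrow
H^3_{fl}(X_L,\mu_p)\simeq\fq_p .$$
By Kummer theory $H^1_{fl}(X_L,\mu_p)=V_L$. Hence
\begin{equation}\label{rel}
\dim H^2(G_L)\leq\dim H^2(X_L)=\dim V_L=d+n .
\end{equation}
View $\zeta_p$ as an element of $H^0(X_L,\mu_p)$, and put
$\tau=\langle\,\cdot\,,\zeta_p\rangle:H^3(X_L)\xrightarrow{\sim}\fq_p$. For
$x\in H^1(X_L)$, the class $a_x=x\cup\zeta_p\in V_L$ is a Kummer generator of the
extension cut out by $x$, as one sees on the generic fibre. Associativity of the
cup-product gives
\begin{equation}\label{assoc}
\tau(\xi\cup x)=\langle\xi,a_x\rangle\qquad\text{for }\xi\in H^2(X_L).
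\end{equation}

\subsection{The form $\B_L$}
Take $p=2$, so that $\B_L(x,y)=\tau(x\cup x\cup y)$.

\begin{prop}[Carlson--Schlank \cite{CS}; see also \cite{Maire}]\label{CSprop}
Represent $a_y$ by an element of $L^\times$, and write $a_y\OO_L=\mathfrak a^2$.
Then $\B_L(x,y)$ is the value of $x$ at the Artin symbol of $\mathfrak a$.
\end{prop}

\begin{lemm}\label{wu}
One has $\B_L(x,y)+\B_L(y,x)=\langle x\cup y,-1\rangle$, where $-1$ is viewed in
$V_L$.
\end{lemm}

\begin{proof}
Let $\beta$ be the connecting map of $0\to\Z/2\to\Z/4\to\Z/2\to0$. It is a
derivation, and $\beta(x)=x\cup x$ in degree one. So the left-hand side equals
$\tau(\beta(x\cup y))$. Under duality, $\beta$ is adjoint to the connecting map of
$1\to\mu_2\to\mu_4\to\mu_2\to1$. That map sends $-1\in H^0(X_L,\mu_2)$ to the
torsor of square roots of $-1$, whose class is $-1\in V_L$.
\end{proof}

\section{Finite $p$-groups: an inequality with a cubic term}

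In the usual proof of the Golod--Shafarevich inequality one discards the kernel of
a certain map; McLeman \cite{McLeman} keeps its dimension as an error term. We
bound this kernel from below by means of one syzygy between the relations. The
same device was used for potential algebras by Iyudu and Smoktunowicz \cite{IS}.

\begin{defi}
A linear form $\tau$ on $H^3(G)$ is \emph{non-degenerate} if for every non-zero
$x\in H^1(G)$ there exist $y,z\in H^1(G)$ with $\tau(x\cup y\cup z)\neq0$.
\end{defi}

\begin{prop}\label{ineq}
Let $G$ be a non-trivial finite $p$-group. Put $d=\dim H^1(G)$ and
$r=\dim H^2(G)$, and let $c$ be the dimension of the subspace of $H^2(G)$ spanned
by the products $x\cup y$ with $x,y\in H^1(G)$. Put $\varepsilon=1$ if $H^3(G)$
carries a non-degenerate linear form, and $\varepsilon=0$ otherwise. Then
$$1-dT+cT^2+(r-c-\varepsilon)T^3>0\qquad\text{for }0<T<1 .$$
\end{prop}

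\begin{proof}
Let $\Lambda=\fq_p[G]$, with augmentation ideal $I$. Take a minimal resolution of
$\fq_p$ by free left modules,
$$P_3\xrightarrow{\partial_3}\Lambda^r\xrightarrow{\partial_2}\Lambda^d
\xrightarrow{\partial_1}\Lambda\longrightarrow\fq_p\longrightarrow0 .$$
The matrices of the $\partial_i$ have entries in $I$. Their reductions modulo
$I^2$ describe the cup-product with $H^1(G)=(I/I^2)^\vee$: if
$\partial g=\sum_k a_kf_k$, then
\begin{equation}\label{yoneda}
(x\cup\xi)(g)=\pm\sum_k x(a_k)\,\xi(f_k).
\end{equation}
In particular, the map $(\Lambda/I)^r\to(I/I^2)^d$ induced by $\partial_2$ has
rank $c$. Choose a basis $f_1,\dots,f_r$ of $\Lambda^r$ such that
$\partial_2f_k\in(I^2)^d$ for $k>c$. The products $y\cup z$ then span the same
space as the first $c$ elements $f_1^*,\dots,f_c^*$ of the dual basis.

Put $I^j=\Lambda$ for $j\leq0$, and $b_j=\dim\Lambda/I^j$. Since
$\partial_1\big((I^{j-1})^d\big)=I^j$, for each $j\geq1$ there is an exact sequence
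$$0\to N_j\to(\Lambda/I^{j-2})^c\oplus(\Lambda/I^{j-3})^{r-c}
\xrightarrow{\partial_2}(\Lambda/I^{j-1})^d\xrightarrow{\partial_1}\Lambda/I^j
\to\fq_p\to0,$$
which defines $N_j$. Therefore
\begin{equation}\label{count}
b_j-d\,b_{j-1}+c\,b_{j-2}+(r-c)\,b_{j-3}=1+\dim N_j .
\end{equation}
If $\varepsilon=0$, multiply by $T^j$ and sum over $j\geq 1$ to conclude.

Suppose now that $\tau$ is non-degenerate. As $H^3(G)$ is dual to $P_3/IP_3$, the
form $\tau$ is evaluation at some $g\in P_3$. Write $\partial_3g=\sum_ka_kf_k$. If
$x\in H^1(G)$ vanishes on $a_1,\dots,a_c$, then \eqref{yoneda} gives
$\tau(x\cup f_k^*)=0$ for all $k\leq c$, and so $x=0$. Thus $a_1,\dots,a_c$ span
$I/I^2$.

Since $\partial_2\partial_3=0$, the rule $\lambda\mapsto\lambda\,\partial_3g$
defines a linear map
$$\varphi_j:\Lambda/I^{j-3}\longrightarrow N_j .$$
Let $\lambda\in I^i\setminus I^{i+1}$, with $0\leq i\leq j-4$, represent a non-zero
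element of its kernel. Then $\lambda a_k\in I^{j-2}\subset I^{i+2}$ for $k\leq c$.
So the class of $\lambda$ in $\gr\Lambda=\bigoplus_{i\geq0} I^i/I^{i+1}$ is killed
by right multiplication by $I/I^2$, and it lies in the socle of $\gr\Lambda$.

By the theorem of Jennings and Quillen \cite{Quillen}, $\gr\Lambda$ is the
restricted enveloping algebra of a finite-dimensional restricted Lie algebra. It
is therefore a Frobenius algebra \cite{Berkson}. It is also local, so its socle is
a line. This line is $I^m$, where $m$ is the largest integer with $I^m\neq0$.
Hence $\varphi_j$ is injective for $j\leq m+3$, and its kernel has dimension at
most $1$ for all $j$. By \eqref{count}, the integer
$$b_j-d\,b_{j-1}+c\,b_{j-2}+(r-c-1)\,b_{j-3}$$
is non-negative for all $j\geq1$, and positive for $j\leq m+3$. Multiplying by
$T^j$ and summing, we get
$$\big(1-dT+cT^2+(r-c-1)T^3\big)\sum_{j\geq1}b_jT^j>0 .\qedhere$$
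\end{proof}

\begin{rema}
It matters that the inequality is strict. In degrees $2$ and $8$ we will meet the
polynomials $(1-2T)^2$ and $(1-3T)^2$.
\end{rema}

\section{Arithmetic applications}

\subsection{The main criterion}
We show that a root of unity orthogonal to all the products $x\cup y$ can be left
out of the count of relations. A related pairing between roots of unity and the
class group appears in the work of Lipnowski, Sawin and Tsimerman \cite{LST}.

\begin{theo}\label{main}
Let $L$ be totally imaginary of degree $2n$, containing $\zeta_p$. Let $\zeta$
generate the group of roots of unity of $p$-power order in $L$. Suppose that
$L(\sqrt[p]{\zeta})/L$ is ramified, and that $\langle x\cup y,\zeta\rangle=0$ for
all $x,y\in H^1(X_L)$, where $\zeta$ is viewed in $V_L$. If
$d_p\Cl_L\geq2+2\sqrt n$, then $G_L$ is infinite.
\end{theo}

\begin{proof}
Assume that $G_L$ is finite, and let $d,r,c$ be as in Proposition \ref{ineq}. Put
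$T=2/d$. As $d\geq4$ we have $T\leq1/2$, and the hypothesis $(d-2)^2\geq4n$ reads
\begin{equation}\label{neg}
1-dT+(d+n-1)T^2\leq0 .
\end{equation}
Let $W\subset V_L$ be the orthogonal complement of the products $x\cup y$. Since
$H^2(G_L)$ injects into $H^2(X_L)$, duality gives $c=d+n-\dim W$. The space $W$
contains the non-zero class $\zeta$. Recall also that $r\leq d+n$, by \eqref{rel}.

Suppose first that the form induced by $\tau$ on $H^3(G_L)$ is non-degenerate. As
$c\leq d+n-1$, Proposition \ref{ineq} gives
$$0<1-dT+cT^2+(d+n-1-c)T^3\leq1-dT+(d+n-1)T^2,$$
which contradicts \eqref{neg}.

Otherwise, by \eqref{assoc}, there is a non-zero $x\in H^1(X_L)$ with $a_x\in W$.
The extension $L(\sqrt[p]{a_x})/L$ is non-trivial and unramified, so $a_x$ and
$\zeta$ are independent in $V_L$. Thus $c\leq d+n-2$. Proposition \ref{ineq} and
the inequality $2T\leq1$ now give
$$0<1-dT+(d+n-2)T^2+2T^3\leq1-dT+(d+n-1)T^2,$$
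and \eqref{neg} is contradicted again.
\end{proof}

Theorem A follows. Indeed, its hypotheses imply that $\zeta=-1$, and Lemma
\ref{wu} shows that $-1$ is orthogonal to the products $x\cup y$.

\subsection{Quadratic extensions and symmetry}
Let $L=F(\sqrt\Delta)$ be a totally imaginary quadratic extension of a number
field $F$ of degree $n$. Let $\Sigma$ be the set of places of $F$ that ramify in
$L$, real places included. Put $t=|\Sigma|$, and let $u$ be the number of
archimedean places of $F$.

For a finite place $v$, let $\eta_v\in F_v^\times/F_v^{\times2}$ be the class
defining the unramified quadratic extension. For an archimedean place, put
$\eta_v=1$. Define
$$Y=\{a\in F^\times/F^{\times2}\ :\ a\in\langle\Delta,\eta_v\rangle
\text{ in }F_v^\times/F_v^{\times2}\text{ for every }v\}.$$
For $a\in Y$ and $v\in\Sigma$, write $a=\Delta^{i_v(a)}\eta_v^{j_v(a)}$ locally,
with exponents in $\fq_2$ and with $j_v(a)=0$ if $v$ is real. The extension
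$L(\sqrt a)/L$ is unramified; let $x_a\in H^1(G_L)$ be its character. The kernel
of $a\mapsto x_a$ is generated by $\Delta$. The next lemma is classical genus
theory.

\begin{lemm}\label{genus}
Put $\delta=1$ if some unit of $F$ that is not a square is everywhere a local norm
from $L$, and $\delta=0$ otherwise. Then the characters $x_a$, $a\in Y$, form a
space of dimension at least $t-u-1+\delta$.
\end{lemm}

\begin{proof}
Put $h=d_2\Cl_F$. The map $(i_v)_{v}:Y\to\fq_2^\Sigma$ has a kernel of dimension
$h$. By class field theory, its image consists of the vectors $(i_v)$ such that
$\sum_vi_v\,(\Delta,e)_v=0$ for all $e\in V_F$. Since $\dim V_F=h+u$, this imposes
at most $h+u-\delta$ conditions. So $\dim Y\geq t-u+\delta$.
\end{proof}

Let $\Sigma^-$ be the set of $v\in\Sigma$ such that $(\Delta,-1)_v\neq0$.

\begin{lemm}\label{sym}
Suppose that $v(\Delta)$ is odd for every finite $v\in\Sigma$. Then for
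$a,b\in Y$,
$$\B_L(x_a,x_b)+\B_L(x_b,x_a)=\sum_{v\in\Sigma^-}i_v(a)\,i_v(b).$$
This sum is zero if $|\Sigma^-|\in\{0,2\}$.
\end{lemm}

\begin{proof}
For a finite $v\in\Sigma$, let $\mathfrak P_v$ be the prime of $L$ above $v$. The
ideal $b\OO_L$ is the square of $\mathfrak b\OO_L\prod_v\mathfrak P_v^{v(b)}$,
where $\mathfrak b$ is an ideal of $F$ prime to $\Sigma$. The character $x_a$
comes from $F$ and the norm of $\mathfrak b\OO_L$ is $\mathfrak b^2$, so $x_a$
vanishes at $\mathfrak b\OO_L$. Its value at $\mathfrak P_v$ is $j_v(a)$, and
$v(b)\equiv i_v(b)\pmod2$. By Proposition \ref{CSprop},
$$\B_L(x_a,x_b)=\sum_{v\in\Sigma}j_v(a)\,i_v(b).$$
On the other hand $(a,b)_v=0$ for $v\notin\Sigma$, while for $v\in\Sigma$
$$(a,b)_v=i_v(a)j_v(b)+j_v(a)i_v(b)+i_v(a)i_v(b)\,(\Delta,-1)_v .$$
The formula now follows from Hilbert's reciprocity law. The same law, applied to
$(a,-1)$, gives $\sum_{v\in\Sigma^-}i_v(a)=0$ for every $a\in Y$. So when
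$|\Sigma^-|=2$, the two terms of the sum in the statement are equal.
\end{proof}

\begin{prop}\label{crit}
Suppose that $L(\sqrt{-1})/L$ is ramified, that $v(\Delta)$ is odd for every
finite $v\in\Sigma$, and that $|\Sigma^-|\in\{0,2\}$. If
$$t-u-\tfrac12|\Sigma^-|\geq2+2\sqrt n,$$
then $G_L$ is infinite.
\end{prop}

\begin{proof}
If $\Sigma^-$ is empty, the unit $-1$ shows that $\delta=1$. So in both cases the
$x_a$ form a space of dimension at least $2+2\sqrt n$. If this space is all of
$H^1(G_L)$, then $\B_L$ is symmetric by Lemma \ref{sym}, and Theorem A applies. If
not, then $d_2\Cl_L\geq3+2\sqrt n\geq2+2\sqrt{n+1}$, and \eqref{GS} applies.
\end{proof}

\subsection{Imaginary quadratic fields}

\subsubsection{The setting}
Let $K=\Q(\sqrt D)$, with $D=D_1\cdots D_s$ as in the introduction. We take for
$F$ a subfield of the genus field $\Q(\sqrt{D_1},\dots,\sqrt{D_s})$ that does not
contain $K$, and we put $\Delta=D$. Then $L=KF$ is an unramified $2$-extension of
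$K$, so $G_K$ is infinite if $G_L$ is. The set $\Sigma$ consists of the real
places of $F$ and of the places above those $p_i$ that are unramified in $F$.
Lemma \ref{genus} and \eqref{GS} give the usual criteria, which go back to
\cite{Martinet}.

\begin{lemm}\label{classical}
The group $G_K$ is infinite if $F$ is imaginary quadratic and $t\geq8$, or real
quadratic and $t\geq9$, or imaginary biquadratic and $t\geq10$, or real
biquadratic and $t\geq12$. \qed
\end{lemm}

Suppose that $D\not\equiv4\pmod8$, which means that no $D_i$ equals $-4$. Then
$L(\sqrt{-1})/L$ is ramified above $2$, and $v(D)$ is odd for every finite
$v\in\Sigma$. Over $\Q_{p_i}$, the symbol $(D,-1)$ is non-trivial exactly when
$D_i<0$. So $\Sigma^-$ consists of the real places, and of the places of $\Sigma$
of local degree one above the $p_i$ with $D_i<0$.

As a first illustration, let $s=5$ and suppose that only one $D_i$ is negative.
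For $F=\Q$ we have $t=6$, $u=1$ and $|\Sigma^-|=2$. Proposition \ref{crit} shows
that $G_K$ is infinite, and we recover Mouhib's theorem \cite{Mouhib} for these
discriminants. The symmetry of $\B_K$ in this case was observed in \cite{Maire}.

\subsubsection{Proof of Theorem B. Examples}\

$(i)$ Suppose that $D_1>0$ and that $p_1$ splits completely in
$F=\Q(\sqrt{D_2},\sqrt{D_3})$. There are four places of $F$ above $p_1$, and at
least two above each of $p_4$ and $p_5$. If $F$ is real, then $t\geq12$. If $F$ is
imaginary and $p_4$ or $p_5$ splits completely, then $t\geq10$. Lemma
\ref{classical} covers these two cases. In the remaining case $t=8$, $u=2$ and
$n=4$. The places above $p_4$ and $p_5$ have local degree $2$, and $D_1>0$, so
$\Sigma^-$ is empty. Since $8-2=2+2\sqrt4$, Proposition \ref{crit} applies.

$(ii)$ Suppose that $p_1\equiv1\pmod8$, that $D_2=-4$, and that $p_1$ splits in
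$\Q(\sqrt{D_3})$. Then $p_1$ splits completely in $F=\Q(\sqrt{-1},\sqrt{D_3})$. As
before, we may assume that $p_4$ and $p_5$ have residue degree $2$, so that $t=8$.
Here $\zeta=\sqrt{-1}$. The extension $L(\sqrt\zeta)/L$ is ramified, because the
ramification index of $2$ in $L$ is $2$. Every place of $\Sigma$ has norm
congruent to $1$ modulo $8$, so $\zeta$ is a square at each of them. Thus
$\delta=1$, and the $x_a$ form a space of dimension at least $6$. If
$d_2\Cl_L\geq7$ we use \eqref{GS}. So we may assume that this space is $H^1(G_L)$.

Let $U=X_F\setminus\Sigma$, and let $f:U_L\to U$ be the \'etale double cover
defined by $L$. For $a,b\in Y$, the restriction of $x_a\cup x_b$ to $U_L$ is
$f^*\xi$ for some $\xi\in H^2(U,\Z/2)$. Being trivial at $\Sigma$, the class of
$\zeta$ lifts to a compactly supported class $\zeta_c\in H^1_{fl,c}(U,\mu_2)$. The
image of $f^*\zeta_c$ in $H^1_{fl}(X_L,\mu_2)=V_L$ is $\zeta$. As $f^*$ multiplies
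the trace by the degree of $f$,
$$\langle x_a\cup x_b,\zeta\rangle=\langle f^*\xi,f^*\zeta_c\rangle
=2\,\langle\xi,\zeta_c\rangle=0 .$$
Theorem \ref{main} applies with $d=6$ and $n=4$.

$(iii)$ Take $F=\Q(\sqrt{D_4})$. Then $t=6$, $u=1$, $n=2$, and $\Sigma^-$ is
empty. Since $5\geq2+2\sqrt2$, Proposition \ref{crit} applies. \qed

\begin{exem}\label{ex}
Let $K=\Q(\sqrt{-4830})$, so that $D=8\cdot5\cdot(-3)(-7)(-23)$. In
$F=\Q(\sqrt{-7},\sqrt{-23})$ the prime $2$ splits completely, while $3$ and $5$
have two places each. Genus theory gives $d_2\Cl_L\geq6$, one less than
\eqref{GS} requires. By Theorem B$(i)$, $G_K$ is infinite.
\end{exem}

\begin{exem}
Let $K=\Q(\sqrt{-10270})$, so that $D=8\cdot5\cdot13\cdot(-79)$ and
$d_2\Cl_K=3$. The primes $2$, $5$ and $13$ split in $\Q(\sqrt{-79})$. By Theorem
B$(iii)$, $G_K$ is infinite.
\end{exem}

\subsubsection{R\'edei matrices and densities}
Let $s=5$ and $D\not\equiv4\pmod8$. The R\'edei matrix of $K$ records the
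Kronecker symbols $\leg{D_i}{p_j}$ for $i\neq j$. If one of $D_i,D_j$ is positive,
then $\leg{D_i}{p_j}=\leg{D_j}{p_i}$, and we call $\{i,j\}$ a \emph{residue pair}
when this symbol is $1$. If both are negative, the two symbols are opposite. We
then write $i\to j$ when $\leg{D_i}{p_j}=1$, and this defines a tournament on the
negative factors.

\begin{coro}\label{list}
If $G_K$ is finite, then one of the following holds.
\begin{enumerate}
\item[$(a)$] Exactly three $D_i$ are negative. There is one residue pair, or there
are two disjoint ones, and each of them joins a positive factor to a negative one.
\item[$(b)$] All the $D_i$ are negative. The tournament is the regular one, or,
for a suitable numbering, it is
$$1\to2\to3\to1,\qquad4\to1,2,3,\qquad5\to1,4,\qquad2,3\to5 .$$
\end{enumerate}
\end{coro}

\begin{proof}
The number of negative factors is odd, and we have seen that it is not $1$.

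Suppose that $D_1,D_2,D_3<0<D_4,D_5$. By Theorem B$(i)$, each of the indices $4$
and $5$ lies in at most one residue pair. If $\{i,4\}$ and $\{i,5\}$ are both
residue pairs for some $i\leq3$, then $F=\Q(\sqrt{D_4},\sqrt{D_5})$ has $t\geq12$.
If no residue pair meets $\{1,2,3\}$, then $p_4$ and $p_5$ split completely in
$F=\Q(\sqrt{D_1D_2},\sqrt{D_1D_3})$, and $t=12$. Lemma \ref{classical} excludes
both cases, and the second one includes the case where $\{4,5\}$ is a residue
pair. What remains is $(a)$.

The case of five negative factors was studied by Sueyoshi \cite{Sueyoshi}; we give
the short argument. By Lemma \ref{classical}, applied to $\Q(\sqrt{D_i})$ and to
$\Q(\sqrt{D_i},\sqrt{D_j})$, no vertex has four successors, and two vertices have
at most one common successor. If the tournament is not regular, we may therefore
assume that $4\to1,2,3$ and $5\to4$. Comparing with the vertex $4$, we see that
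$1,2,3$ form a cycle and that $5$ has at most one successor among them. If it has
none, then $p_4$ and $p_5$ split completely in
$\Q(\sqrt{D_1D_2},\sqrt{D_1D_3})$, which is excluded as above. What remains is
$(b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Up to numbering, case $(a)$ gives four matrices with one residue pair and four
with two, and case $(b)$ gives two matrices. This proves $(i)$.

For $(ii)$ we use Gerth's equidistribution result \cite{Gerth}. Among the
imaginary quadratic fields with $s$ ramified primes $p_1<\dots<p_s$, those of even
discriminant have density zero. For the others, the classes of the $p_i$ modulo
$4$ and the symbols $\leg{p_i}{p_j}$, $i<j$, are jointly equidistributed, subject
only to $p_1\cdots p_s\equiv3\pmod4$. So for $s=5$, three negative factors occur
with density $10/16$, and five with density $1/16$.

With three negative factors, seven pairs of indices contain a positive factor. Of
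the $2^7$ possible sets of residue pairs, $6+6$ satisfy $(a)$. With five negative
factors there are $2^{10}$ tournaments. Of these, $24$ are regular, and at most
$120$ are of the second type in $(b)$. The exceptional fields therefore have upper
density at most
$$\frac{10}{16}\cdot\frac{12}{128}+\frac1{16}\cdot\frac{144}{1024}
=\frac{69}{1024}.\qedhere$$
\end{proof}

\begin{rema}
Here are the matrices for which Theorem B$(i)$ applies and Lemma \ref{classical}
does not, when $D_1,D_2,D_3<0<D_4,D_5$. Up to numbering, the set of residue pairs
is one of
$$\big\{\{1,5\},\{2,5\}\big\},\qquad\big\{\{1,5\},\{2,5\},\{3,4\}\big\},\qquad
\big\{\{3,5\},\{4,5\}\big\},$$
and the vertex $3$ has exactly one successor. The tournament on $\{1,2,3\}$ may be
cyclic or transitive, which gives six matrices, of total density $45/1024$. The
field of Example \ref{ex} is of the first type.

Gerth's result also shows that the fields of Theorem B$(iii)$ have density $1/16$
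among the imaginary quadratic fields of $2$-rank $3$.
\end{rema}

\end{document}
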